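\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Sp{\mathbb S}
\def\eps{\varepsilon}
\def\bN{\mathbf N}

\begin{document}
\title{Exponentially Many Spiral Minimal Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang obtained minimal submanifolds of spheres by spinning two
$\mathscr C$-totally real ones along a curve in $\Sp^3$ whose magnitudes move
like a pendulum. We give the curve one more real coordinate and prove that, for
inputs of any positive dimensions, the pendulum acquires a transverse homoclinic
orbit for an open set of angular momenta. This yields a two-parameter family of
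minimal products for every bi-infinite sequence of large integers, and
$\Q\times\Q$ many closed products for every periodic sequence. Counted at a fixed
Gromov--Hausdorff scale, the closed products of volume at most $V$ grow exactly
exponentially in $V$, whereas those of Li and Zhang grow at most polynomially.
With an additional circle factor we get exponentially many embedded examples.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, a spherical minimal submanifold is a minimal immersion of a connected
manifold into a unit sphere $\Sp^N\subset\R^{N+1}$. Given two of them, we ask how
many new ones can be built by a procedure that depends only on their dimensions.
The constant minimal product gives one. Li and Zhang \cite{LZ1} found a
two-parameter family for the following class of inputs.

\begin{defn}
An immersion $f:M\to\Sp^{2m+1}\subset\C^{m+1}$ is $\mathscr C$-totally real if
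$if$ is everywhere normal to it.
\end{defn}

Every spherical immersion has this property once its ambient Euclidean space is
complexified. We fix $\mathscr C$-totally real minimal immersions
\[
f_1:M_1^{k_1}\longrightarrow\Sp^{n_1},\qquad
f_2:M_2^{k_2}\longrightarrow\Sp^{n_2},\qquad k_1,k_2\ge1 .
\]

\begin{defn}
Let $\gamma=(\gamma_1,\gamma_2,h)$ be an immersed curve in
$\Sp^4\subset\C\oplus\C\oplus\R$ with $\gamma_1\gamma_2\ne0$. Set
\[
G_\gamma:\R\times M_1\times M_2\longrightarrow\Sp^{n_1+n_2+2},\qquad
(t,x,y)\longmapsto\big(\gamma_1(t)f_1(x),\,\gamma_2(t)f_2(y),\,h(t)\big).
\]
If $G_\gamma$ is minimal, we call it a spiral minimal product with profile
$\gamma$ and height $h$. If $\gamma$, $M_1$ and $M_2$ are closed, we regard
$G_\gamma$ as an immersion of $S^1\times M_1\times M_2$ and call it closed.
\end{defn}

The products of \cite{LZ1} are those with $h\equiv0$; their Legendrian case goes
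back to Castro--Li--Urbano \cite{CLU} and Haskins--Kapouleas \cite{HK}. Up to
rotations they are parametrized by the angular momenta $\mu=(\mu_1,\mu_2)$ of
$\gamma_1$ and $\gamma_2$. The pair $(|\gamma_1|,|\gamma_2|)$ is either constant
or oscillates periodically, and we call this oscillation the \emph{pendulum}.
Theorems 1.5 and 1.6 of \cite{LZ1} provide uncountably many such products and
$\Q\times\Q$ many closed ones. Recently Li and Zhang \cite{LZ2} described the
profiles by a Liouville integrable geodesic flow and proved that the closed ones
are dense. Zhang \cite{Z} extended the reduction to any number of factors and to
profiles of any dimension. From integrable systems he obtained families of closed
examples with a polynomial lower bound on their number in terms of volume.

We show that a single real coordinate destroys the integrability, for all $k_1$
and $k_2$, and turns one two-parameter family into a continuum of such families.
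By the \emph{reduced flow} we mean the profile flow at fixed $\mu$, modulo
rotations of $\gamma_1$ and $\gamma_2$.

\begin{thm}\label{main}
There is a closed disc $\mathcal B\subset(0,\infty)^2$ such that, for
$\mu\in\mathcal B$, the pendulum is a hyperbolic periodic orbit of the reduced
flow and has a transverse homoclinic orbit $\Gamma_\mu$. For all large $N_0$ the
following hold.
\begin{enumerate}
\item For every $\mu\in\mathcal B$ and every sequence $\bN=(N_j)_{j\in\Z}$ of
integers $N_j\ge N_0$, there is a spiral minimal product with momenta $\mu$ whose
profile makes successive excursions along $\Gamma_\mu$, with $N_j$ rounds of the
pendulum between the $j$-th excursion and the next.
\item For every periodic $\bN$, there are $\Q\times\Q$ many $\mu\in\mathcal B$
for which this profile is closed. Precisely, the advance of
$(\arg\gamma_1,\arg\gamma_2)$ over one period takes all values in an open subset
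of $\R^2$.
\end{enumerate}
\end{thm}

To measure the gain we count closed products by volume. Minimal submanifolds can
come in continuous non-congruent families, so we count only examples that are
intrinsically far apart. Let $\mathcal N_\varrho(V)$ be the largest number of
closed spiral minimal products of volume at most $V$ whose induced metrics have
pairwise Gromov--Hausdorff distance at least $\varrho$. Let
$\mathcal N^0_\varrho(V)$ be the same number for the products of \cite{LZ1,LZ2},
that is, with $h\equiv0$.

\begin{thm}\label{count}
Let $M_1$ and $M_2$ be closed. For every sufficiently small $\varrho>0$ there are
$c,C>0$ such that, for all large $V$,
\[
\mathcal N^0_\varrho(V)\le V^C
\qquad\text{and}\qquad
e^{cV}\le\mathcal N_\varrho(V)\le e^{CV}.
\]
\end{thm}

These examples are immersed. One more circle factor makes them embedded.

\begin{thm}\label{emb}
Let $f_1$ and $f_2$ be embeddings of closed manifolds. There are $\varrho,c>0$
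such that, for all large $V$, the sphere $\Sp^{2n_1+2n_2+9}$ contains at least
$e^{cV}$ embedded minimal copies of $T^2\times M_1\times M_2$ of volume at most
$V$ whose pairwise Gromov--Hausdorff distances are at least $\varrho$.
\end{thm}

For $\mu=0$ our profile equation is the Hsiang--Lawson equation \cite{HL} of
$O(k_1+1)\times O(k_2+1)$-invariant minimal hypersurfaces in $\Sp^{k_1+k_2+2}$.
Its simple closed solution was constructed by Carlotto--Schulz \cite{CS} for
$k_1=k_2$ and by Firester--Tsiamis \cite{FT} and Lai--Wei in general; see
\cite{CLW} for this history and for uniqueness. We do not use these results.

The difficulty in Theorem \ref{main} is that there is no integrable system with a
known separatrix to perturb from. We argue by contradiction. If the stable and
unstable manifolds of the pendulum coincided, then all homoclinic orbits would
have the same phase shift, as in the method of Poincar\'e and Melnikov. We compare
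two symmetric homoclinic orbits, much as one does for the Peierls--Nabarro barrier
of a lattice. For small $\mu$ their phase shifts count swings of the pendulum with
opposite parities, so they can agree only near a lattice. This is incompatible
with their continuity and unboundedness as $\mu\to0$.

In \S\ref{S2} we set up a return map, and in \S\ref{S3} we estimate it for small
momenta. The symmetric homoclinic orbits are found in \S\ref{S4} and compared in
\S\ref{S5}. Theorems \ref{main}, \ref{count} and \ref{emb} are proved in
\S\ref{S6}, \S\ref{S7} and \S\ref{S8}, and \S\ref{S9} says what remains open. Two
appendices contain auxiliary lemmas.

\section{Spiral Minimal Products with Height}\label{S2}

\subsection{The profile equation}
Put $a=|\gamma_1|$, $b=|\gamma_2|$, $W=a^{k_1}b^{k_2}$, $K=k_1+k_2$ and $n=K+1$.
Let $s$ be the arc length of $\gamma$ and $g_j$ the metric induced by $f_j$. Since
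the inputs are $\mathscr C$-totally real, $G_\gamma$ induces the metric
\begin{equation}\label{metric}
ds^2+a^2g_1+b^2g_2 .
\end{equation}
Use the time $t$ with $ds=W\,dt$. By Takahashi's theorem \cite{T}, $G_\gamma$ is
minimal if and only if $\Delta G_\gamma=-nG_\gamma$, that is,
\begin{equation}\label{ode}
\ddot\gamma_j=W^2\Big(\frac{k_j}{|\gamma_j|^2}-n\Big)\gamma_j,\qquad
\ddot h=-nW^2h,\qquad|\dot\gamma|=W .
\end{equation}
So profiles are the geodesics of $W^2g_{\Sp^4}$, a case of \cite[Theorem A]{Z}.
With $\theta_j=\arg\gamma_j$, the momenta $\mu_j=|\gamma_j|^2\dot\theta_j$ are
constant. The two parameters of \cite{LZ1} are $\mu_2/\mu_1$ and $\mu_1^{-2}$. We
take $\mu_1,\mu_2>0$. Then $W\ge\mu_1$, and profiles are complete.

Write $(a,b)=r(\sin\phi,\cos\phi)$ with $r^2=1-h^2$, and put $p=r^2\dot\phi$ and
\[
w(\phi)=\sin^{k_1}\phi\,\cos^{k_2}\phi,\qquad
B(\phi)=\frac{\mu_1^2}{\sin^2\phi}+\frac{\mu_2^2}{\cos^2\phi},\qquad U=w^2-B .
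\]
Then \eqref{ode} gives
\begin{equation}\label{polar}
p^2+\dot h^2=r^{2n}w^2-B,\qquad 2r^2\dot p=r^{2n}(w^2)'-B' .
\end{equation}
We assume $\max U>0$. The function $B/w^2$ is strictly log-convex in
$\sin^2\phi$, so
\[
D=\{(\phi,p):p^2\le U(\phi)\}
\]
is a closed disc with analytic boundary. The reduced flow is an analytic
Hamiltonian flow on a compact three-dimensional energy level. The pendulum is its
orbit $h\equiv0$, and one \emph{round} traverses $\partial D$ once. The advance
$\Theta_*(\mu)\in\R^2$ of $(\theta_1,\theta_2)$ in one round satisfies
\begin{equation}\label{area}
\nabla_\mu|D|=-\Theta_* ,
\end{equation}
as one sees by differentiating the area $|D|=\oint p\,d\phi$.

\subsection{The return map}
For $z=(\phi,p)\in D$ put $\eta(z)=\sqrt{U-p^2}$. Consider the solution that
starts at $z$ with $h(0)=0$ and $\dot h(0)=\eta(z)$. Then $h=\eta H$, where
\begin{equation}\label{hill}
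\ddot H=-nW^2H,\qquad H(0)=0,\quad\dot H(0)=1 .
\end{equation}
Let $g(z)$ be the value of $(\phi,p)$ at the first positive zero of $H$. This also
makes sense on $\partial D$. The pair $(a,b)$ solves a second order system not
involving $h$, with initial data analytic in $z$. Hence $g$ is a diffeomorphism of
$D$ that extends analytically across $\partial D$ and depends analytically on
$(\mu_1^2,\mu_2^2)$. For $R(\phi,p)=(\phi,-p)$, time reversal gives $RgR=g^{-1}$.

Put $F=g^2$ and $\lambda=p\,d\phi$. Let $\Theta(z,\mu)\in\R^2$ be the advance of
$(\theta_1,\theta_2)$ from $z$ to $F(z)$, and let
$S=\int W^2dt-\mu\cdot\Theta$, the integral being over the same arc. The first
variation of length for $W^2g_{\Sp^4}$ gives, on the space of pairs $(z,\mu)$,
\begin{equation}\label{var}
dS=F^*\lambda-\lambda-\Theta\cdot d\mu .
\end{equation}
In particular $F$ preserves area and orientation.

\section{Local Behavior for Small Momenta}\label{S3}

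In this section and the next, $\mu=\eps(k_1,k_2)$ with $\eps>0$ small. Unless said
otherwise, positive constants $c,C$, and those implicit in $\asymp$, depend only
on $k_1$ and $k_2$.

Let $\tan^2\phi_0=k_1/k_2$. Both $w^2$ and $-B$ increase on $(0,\phi_0)$ and
decrease on $(\phi_0,\frac\pi2)$. Put $y_1=a/\sqrt{k_1}$, $y_2=b/\sqrt{k_2}$ and
$u=y_1-y_2$. Then $u$ has the sign of $\phi-\phi_0$, and $\dot u$ has the sign of
$p$ whenever $h=0$. Both $y_j$ solve $\ddot y=W^2(y^{-1}-ny)+\eps^2y^{-3}$, so
\begin{equation}\label{u}
\ddot u=-(nW^2+P)u,\qquad
P=\frac{W^2}{y_1y_2}+\eps^2\,\frac{y_1^2+y_1y_2+y_2^2}{y_1^3y_2^3}>0 .
\end{equation}
The Wronskian $Z=u\dot H-H\dot u$ satisfies
\begin{equation}\label{Z}
\dot Z=PuH,\qquad\eta|Z|=|u\dot h-h\dot u|\le CW .
\end{equation}
A \emph{swing} is a closed time interval between consecutive zeros of $u$. It has
type $1$ if $u\le0$ on it, and type $2$ otherwise. Sturm comparison and \eqref{Z}
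give:
\begin{itemize}
\item[($\star$)] A swing contains at most one zero of $H$. If it contains one,
then inside the swing $Z$ has the sign of $u$, and $|Z|$ increases away from that
zero.
\end{itemize}
Define the subsets of $D$
\[
Q_1=\{\phi<\phi_0,\ p\le0\},\qquad Q_2=\{\phi>\phi_0,\ p\ge0\},\qquad
Q=Q_1\cup Q_2 .
\]
A \emph{chain} is a piece of a $g$-orbit in $Q$ whose consecutive points lie in
consecutive swings. For $z\in Q_i$ let $\vartheta(z)=(\vartheta^1,\vartheta^2)$ be
the advance of $(\theta_1,\theta_2)$ over the swing through $z$, and put
\[
\xi(z)=\eta(z)\,\eps^{-k_i/(k_i+1)} .
\]
Let $v_i$ be the advance over the type $i$ swing of the pendulum, so that
$\Theta_*=v_1+v_2$.

\subsection{Swings close to the pendulum}

\begin{lem}\label{flat}
There is $\delta>0$ such that the following holds for all small $\eps$. Let
$z\in\overline{Q_i}$ with $\eta=\eta(z)\le\delta$, and consider the swing of type
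$i$ through $z$. Put $k=k_i$, $\rho=\eta^{1/k}+\eps^{1/(k+1)}$ and
$T=\int_\rho^1x^{-k}dx$. Then
\begin{enumerate}
\item[(a)] $g(z)$ lies in the next swing and in $Q_{3-i}\setminus\{p=0\}$;
\item[(b)] $|h|\le CT\eta$ on the swing, and $\eta(gz)\asymp T\eta$;
\item[(c)] $\vartheta^i\asymp(1+\xi)^{-(k+1)/k}$, \
$0<\vartheta^{3-i}\le C\rho\,\vartheta^i$, \ and \ $|\vartheta-v_i|\le C\xi^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry let $i=1$. For $\eps=0$ there are the \emph{model solutions}
$h\equiv0$, $\dot\phi=\pm w(\phi)$, which exist and are monotone for all time. If
$\eps$, $h$ and $\dot h$ are small at a time when $\phi$ lies in a given compact
subset of $(0,\frac\pi2)$, then by \eqref{polar} our solution is close to a model
solution on any bounded interval around that time.

\emph{Step 1: $|Z|\ge c$ at all times $t\ge0$ of the swing with
$\phi\le\phi_0/2$.} If $\phi(0)\le3\phi_0/4$, this follows from $|Z(0)|=|u(0)|$
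and ($\star$). Otherwise the solution follows a model solution down to
$\phi_0/2$, and on the way $\int P|u|H\,dt\ge c$.

\emph{Step 2: the height stays small.} Let $I\ni0$ be the maximal subinterval of
the swing on which $|h|\le\frac12$. By \eqref{polar}, $p$ increases on $I$. So
$\phi_m=\min_I\phi$ is attained at a time $t_m\ge0$. Comparison with the model
shows that $\phi_m$ is as small as we like if $\delta$ and $\eps$ are small. On
each side of $t_m$ we have
\begin{equation}\label{dp}
\frac{d(p^2)}{d\phi}=r^{2n}(w^2)'-B' ,
\end{equation}
and both terms on the right are nonnegative. Hence
$p^2\ge c\,(w^2(\phi)-w^2(\phi_m))$, and $|I|\le CT_m$ with
$T_m=\int_{\phi_m}^1x^{-k}dx$. Step 1 and \eqref{Z} at $t_m$ give
$\eta\le C\phi_m^k$. By \eqref{hill} and ($\star$), $|H(t)|\le|t|$ on the swing. So
$|h|\le C\eta T_m\le C\phi_m^kT_m<\frac12$ on $I$, and $I$ is the whole swing.

\emph{Step 3: the size of $\phi_m$.} Now $p(t_m)=0$, so
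$\eta Z=u\dot h/r^2$ at $t_m$. Step 1 and the concavity of $H$ give
$c\eta\le\dot h(t_m)\le\eta$. By \eqref{polar} and Step 2,
\[
E:=U(\phi_m)=\big[\dot h^2+(1-r^{2n})w^2\big]_{t=t_m}\asymp\eta^2 .
\]
Thus $\phi_m^{2k}\asymp\eta^2+\eps^2\phi_m^{-2}$, which means $\phi_m\asymp\rho$
and $T_m\asymp T$. Integrating \eqref{dp} gives, on the whole swing,
\begin{equation}\label{p2}
p^2=\big(1+O(T^2\eta^2)\big)\big(U(\phi)-E\big).
\end{equation}
Where $U\ge0$ and $\phi\le\phi_0/2$ we have $\eps\le C\phi^{k+1}$, and therefore
\begin{equation}\label{Uprime}
U'\asymp\phi^{2k-1},\qquad|U''|\le C\phi^{2k-2}.
\end{equation}

\emph{Step 4: proof of {\rm(a)} and {\rm(b)}.} Let $t_1>t_m$ be the time at which
$\phi$ returns to $\phi_0/2$. By \eqref{p2} and \eqref{Uprime},
$t_1-t_m\asymp T$. Since $(H/u)^{\textstyle\cdot}=Z/u^2$ and $H\le t$, Step 1
gives $H(t_1)\asymp T$. The concave function $H$ stays positive on the rest of the
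swing, which lasts a time $\asymp1$. So $-CT\le\dot H(t_1)\le1$, and by
\eqref{hill} we have $\dot H\le1-cT$ at the end of the swing. As $T$ is large, $H$
vanishes within a bounded time after $t_1$, and $|\dot H|\asymp T$ there. This
proves (b). At $t_1$ both $h$ and $\dot h$ are $O(T\eta)$, which is small. So the
solution follows the increasing model solution from $t_1$ to this zero of $H$, and
$p>0$ on the way. Together with ($\star$) this proves (a).

\emph{Step 5: proof of {\rm(c)}.} By \eqref{p2},
$\vartheta^j=(1+O(T^2\eta^2))\Phi_j(E)$, where
\[
\Phi_1(E)=\int_{\phi_m}^{\phi_0}\frac{2\mu_1\,d\phi}{\sin^2\phi\,\sqrt{U-E}},
\qquad
\Phi_2(E)=\int_{\phi_m}^{\phi_0}\frac{2\mu_2\,d\phi}{\cos^2\phi\,\sqrt{U-E}},
\]
and $v_1=(\Phi_1(0),\Phi_2(0))$. By \eqref{Uprime},
$\Phi_1\asymp\eps\rho^{-k-1}$ and $\Phi_2\asymp\eps T$. Since $T\le\rho^{-k}$,
this gives the first two estimates, and also $T\eta\le\xi$. The part of $\Phi_1$
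over $\phi\le\phi_0/2$ equals
\[
\int_0^{U(\phi_0/2)-E}A(E+x)\,\frac{dx}{\sqrt x},\qquad
A(U(\phi))=\frac{2\mu_1}{U'(\phi)\sin^2\phi}.
\]
By \eqref{Uprime}, $|A'|\le CA\phi^{-2k}\le CA\,\eps^{-2k/(k+1)}$. The upper limit
of this integral and the remaining part of $\Phi_1$ contribute $O(\eps)$ to
$\Phi_1'$. So $|\Phi_1'|\le C\eps^{-2k/(k+1)}$ on $[0,E]$, and likewise for
$\Phi_2$. Since $E\asymp\eta^2$, the last estimate follows.
\end{proof}

After decreasing $\delta$, part (b) gives, for $z\in Q$ with $\eta(z)\le\delta$,
\begin{equation}\label{growth}
2\eta(z)\le\eta(gz)\le C\eta(z)^{1/2K},\qquad
\xi(gz)\ge\Lambda\min\{\xi(z),1\},\qquad\Lambda:=c\log(1/\eps).
\end{equation}
To see the inequality for $\xi$, note that $\xi(gz)\ge c\,\eps^{-1/2}T\eta$. For
$k\ge2$ we have $T\eta\asymp\eps^{1/(k+1)}\xi(1+\xi)^{1/k-1}$. For $k=1$ we have
$T\eta=\frac{\xi}{1+\xi}\,\rho\log\frac1\rho$ and $\rho\ge\eps^{1/2}$.

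\subsection{Swings far from the pendulum}

\begin{lem}\label{high}
For each $\delta'>0$ there is $c'>0$ such that the following holds for all small
$\eps$. If $(g^{-1}z,z)$ is a chain and $\eta(z)\ge\delta'$, then
$|u\dot h-h\dot u|\ge c'$ and $W\ge c'$ on the swing through $z$, and
$|\vartheta(z)|\le\eps/c'$.
\end{lem}

\begin{proof}
It suffices to bound $|u(z)|$ from below. Then ($\star$) and \eqref{Z} give the
first two claims, and \eqref{u} bounds the duration of the swing, which gives the
third.

Suppose that $u(z)\to0$ along a sequence with $\eps\to0$ and, say, $z\in Q_2$.
Place $z$ at $t=0$. On the arc from $g^{-1}z$ to $z$, the function $u$ has exactly
one zero, and $Z>0$ by ($\star$). The duration of this arc is bounded below
because $W\le1$. A subsequence converges to a solution with $\eps=0$,
$u(0)=h(0)=0$, $\dot h(0)>0$ and $\dot u(0)\ge0$. If $\dot u(0)>0$, the limit has
$Z(t)=-\int_t^0PuH<0$ for small $t<0$, a contradiction.

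So the limit has $u\equiv0$. It is the meridian $\phi\equiv\phi_0$, which leaves
the pole $h=-1$ at $t=-\infty$. Hence the durations of the arcs tend to infinity.
Normalize $u$ so that $(u(0),\dot u(0))$ is a unit vector, and pass to a limit
$v$. In terms of the distance $\sigma\in(0,\frac\pi2]$ from the pole, \eqref{u}
becomes
\begin{equation}\label{mer}
(\sin^K\!\sigma\;v')'+\sin^K\!\sigma\,\Big(n+\frac{K}{\sin^2\sigma}\Big)v=0,
\qquad vv'\ge0\ \text{ at }\ \sigma=\frac\pi2 .
\end{equation}
Each zero of $v$ in $(0,\frac\pi2]$ is simple and is a limit of zeros of $u$ on
the arcs. For a zero at $\frac\pi2$ this holds because $u(0)>0$ and
$\dot u(0)>0$. So $v$ has at most one zero in $(0,\frac\pi2]$. This contradicts
Lemma \ref{sturm}.
\end{proof}

\begin{lem}\label{stay}
There is $\delta_1\in(0,\delta)$ such that the following holds for all small
$\eps$. If $(z_j)$ is a chain with no first element and $\eta(z_{j_*})>\delta$,
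then $\eta(z_j)\ge\delta_1$ for all $j\ge j_*$.
\end{lem}

\begin{proof}
Suppose $\eta(z_j)>\delta\ge\eta(z_{j+1})$. At the common endpoint of the two
swings $u=0$, so Lemma \ref{high} gives $|h\dot u|\ge c$ there. Lemma
\ref{flat}(b) and \eqref{growth} give $|h|\le C\eta(z_{j+1})^{1/2K}$ at the same
time. Hence $\eta(z_{j+1})\ge\delta_1$. Finally, $\eta$ increases along the chain
whenever it is at most $\delta$.
\end{proof}

\section{Symmetric Homoclinic Orbits}\label{S4}

By Lemma \ref{flat}(a), $F$ maps the closed arc $\partial D\cap\overline{Q_1}$
into its interior, two swings later. Assign to a point of this arc the line of
solutions of $\ddot H=-nW^2H$, along the pendulum, that vanish there. By ($\star$)
this embeds the arc in a projective line, and it conjugates $F$ to the projectivized
monodromy. A projective transformation that maps a closed arc into its interior is
hyperbolic. Therefore the pendulum is a hyperbolic orbit of the reduced flow, and
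$F|_{\partial D}$ has a fixed point $q_1$ inside the arc with multiplier in
$(0,1)$. Moreover
\[
S(q_1)=|D|,\qquad\Theta(q_1)=\Theta_* .
\]
Since $F$ preserves area, $q_1$ is a saddle. Let $L_1$ be its unstable branch in
the interior of $D$, and put $L_2=g(L_1)$. These curves lie in the unstable
manifold of the pendulum, and $RL_1$, $RL_2$ lie in its stable manifold.

\begin{prop}\label{sym}
For all small $\eps$ and for $i=1,2$, there is a point $z_0\in L_i\cap Q_i$ with
$p=0$ whose backward orbit $(g^jz_0)_{j\le0}$ is a chain. Furthermore $p$ takes
both signs on $L_1$.
\end{prop}

\begin{proof}
Parametrize $L_i$ by $\mathbf z_i:\R\to L_i$ so that
$g\,\mathbf z_i(\tau)=\mathbf z_{3-i}(\tau+1)$. For very negative $\tau$ the
backward orbit of $\mathbf z_i(\tau)$ is a chain on which $p\ne0$. Let
$\tau_i\le\infty$ be the first zero of $p\circ\mathbf z_i$. When $z$ moves
continuously in $Q$, a chain $(z,gz)$ remains a chain up to and including the
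first moment at which $p(gz)=0$. Indeed, by ($\star$) the point $gz$ cannot leave
its swing through the initial endpoint, and it must pass the extremum of $u$
before it reaches the final one. So the backward orbit of $\mathbf z_i(\tau)$ is a
chain for $\tau\le\min\{\tau_1,\tau_2\}$.

Suppose that this minimum is finite, say $\tau_1\le\tau_2$. Then
$\mathbf z_2(\tau_1+1)=R\,\mathbf z_2(\tau_1-1)$, so $\tau_2<\tau_1+1$. By the
same continuity argument, the backward orbit of $\mathbf z_2(\tau_2)$ is also a
chain. Finally $\mathbf z_i(\tau_i+2)=R\,\mathbf z_i(\tau_i-2)$, so $p$ takes both
signs on each $L_i$.

It remains to exclude that $\tau_1=\tau_2=\infty$ for a sequence $\eps\to0$. In
that case all orbits in $L_1$ are chains. By \eqref{growth} and Lemma \ref{stay},
$\eta(\mathbf z_i(\tau))\ge\delta_1$ for large $\tau$. Lemma \ref{prime} then gives
a fixed point $z_\eps$ of $F$ in the accumulation set of $L_1$ with
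$S(z_\eps)=|D|$. By Lemma \ref{high} its solution has $W\ge c$, uniformly in
$\eps$. So a subsequence converges to a point $z_*$, and $F$ and $S$ are analytic
in $(z,\eps^2)$ near $(z_*,0)$.

Write $F_0(\phi,p)=(\phi',p')$ and $S_0$ for their values at $\eps=0$. Then
$F_0(z_\eps)-z_\eps=O(\eps^2)$. By \eqref{var}, the analytic function
$\tilde S=S_0-p'(\phi'-\phi)$ has
\[
d\tilde S=(p'-p)\,d\phi-(\phi'-\phi)\,dp',
\]
which is $O(\eps^2)$ at $z_\eps$. The \L ojasiewicz inequality gives
$|\tilde S-\tilde S(z_*)|\le C|d\tilde S|$ near $z_*$. Hence
$|D|=S_0(z_*)+O(\eps^2)$ along our sequence. But \eqref{area} and Lemma
\ref{flat}(c) give $\frac{d}{d\eps}|D|\le-c$ for all small $\eps$. This is a
contradiction.
\end{proof}

\section{Splitting of the Separatrices}\label{S5}

\begin{thm}\label{split}
There are $\mu\in(0,\infty)^2$ arbitrarily close to $0$ for which the pendulum is
hyperbolic and has a transverse homoclinic orbit.
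\end{thm}

\begin{proof}
Suppose not. Hyperbolicity, and the fact that $p$ takes both signs on $L_1$,
persist for $\mu$ in an open neighborhood of a segment
$\{\eps(k_1,k_2):0<\eps<\eps_1\}$.

\emph{Step 1: $L_1$ is a connection.} Take a point where $L_1$ crosses $\{p=0\}$.
Locally either $L_1$ is a graph $p=\psi(\phi)$ with $\psi$ changing sign, and
$RL_1$ is $p=-\psi(\phi)$; or $L_1$ is a graph $\phi=\psi(p)$, and $RL_1$ is
$\phi=\psi(-p)$. In both cases the two analytic curves cross each other or
coincide. A crossing is excluded by Lemma \ref{cross}. So, by analytic
continuation, $L_1=RL_1$ is an arc from $q_1$ to $Rq_1$, for all $\mu$ in our
neighborhood.

\emph{Step 2: all orbits in $L_1$ have the same phase shift.} For $z\in L_1$ put
\[
\mathcal S=\alpha+\sum_{j\in\Z}\big(\Theta_*-\Theta(F^jz)\big)\in\R^2,
\]
where $\alpha$ is the phase advance along the pendulum from $q_1$ to $Rq_1$. The
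series converges exponentially. The arcs $L_1$ fill a hypersurface in the space of
pairs $(z,\mu)$. Let $X$ be tangent to $L_1$ at $z$, and let $Y$ be tangent to the
hypersurface. As $N\to\pm\infty$, we have $F^N_*X\to0$ while $F^N_*Y$ stays
bounded. By \eqref{var}, $F^*d\lambda-d\lambda=\sum_i d\Theta_i\wedge d\mu_i$.
Evaluating on $(F^j_*X,F^j_*Y)$ and summing over $j$ gives
$d\mathcal S(X)\cdot d\mu(Y)=0$. Since $d\mu(Y)\in\R^2$ is arbitrary, $\mathcal S$
depends only on $\mu$.

Let $\mathcal A\in[0,|D|]$ be the area between $L_1$ and the arc of the pendulum
from $q_1$ to $Rq_1$. It is the integral of $\lambda$ over that arc minus
$\int_{L_1}\lambda=\sum_j(S(F^jz)-|D|)$. Differentiate in $\mu$, using
\eqref{area} and \eqref{var}. The endpoint terms cancel, and we get
\begin{equation}\label{grad}
\nabla_\mu\mathcal A=-\mathcal S .
\end{equation}

\emph{Step 3: the shift of a symmetric orbit.} Return to $\mu=\eps(k_1,k_2)$;
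below, $o(1)$ refers to $\eps\to0$. Number the swings of an orbit in $L_1$ by
$j\in\Z$, with types $i(j)$ and phase advances $\vartheta_j$. Regrouping the
series gives
\[
\mathcal S=\sum_{j\in\Z}\big(v_{i(j)}-\vartheta_j\big).
\]
By Lemma \ref{flat}(c), the matrix with columns $v_1,v_2$ has diagonal entries
$\asymp1$ and positive off-diagonal entries $o(1)$. So
$\mathcal S=\nu_1v_1+\nu_2v_2$ defines continuous functions $\nu_i(\eps)$.

Take either of the two orbits of Proposition \ref{sym}, with $z_j=g^jz_0$. By
symmetry $\vartheta_{-j}=\vartheta_j$. By Lemma \ref{flat}(a),
$\eta(z_{-1})>\delta$. Let $j_*<0$ be the first index with $\eta(z_{j_*})>\delta$,
and let $J$ be the first index with $\xi(z_J)\ge\Lambda^{-1/2}$. Since
$\eta(z_{J-1})\le\eps^{1/2}$, the upper bound in \eqref{growth} shows that
$\eta(z_J)=o(1)$ and $j_*-J\to\infty$. There are four ranges of indices.
\begin{itemize}
\item For $j<J$, we have $\xi(z_j)<\Lambda^{-1/2}$ and
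$\xi(z_{j+1})\ge\Lambda\xi(z_j)$. By Lemma \ref{flat}(c),
$\sum_{j<J}|\vartheta_j-v_{i(j)}|=o(1)$.
\item For $j=J$, the same lemma shows that $\vartheta_J$ is a bounded multiple of
$v_{i(J)}$, up to $o(1)$.
\item For $J<j<j_*$, we have $\xi(z_j)\ge\Lambda^{1/2}$, and $\xi$ grows at least
fourfold every two steps. So the sum of these $|\vartheta_j|$ is $o(1)$.
\item For $j_*\le j\le0$, Lemmas \ref{stay} and \ref{high} give
$|\vartheta_j|\le C\eps$.
\end{itemize}
With $e_1,e_2$ the standard basis of $\R^2$, we conclude that
\begin{equation}\label{stair}
(\nu_1,\nu_2)=\sum_{|j|<|J|}e_{i(j)}+\beta\,e_{i(J)}+o(1)+O(\eps|J|),
\qquad|\beta|\le C .
\end{equation}
In particular $\nu_1\asymp\nu_2\asymp|J|\to\infty$, and the error in \eqref{stair}
is at most $\omega:=o(1)+C\eps\nu_1$.

\emph{Step 4: parity.} Among the swings with $|j|<|J|$, an odd number have the
type of the central swing, and an even number have the other type. The term with
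$\beta$ affects only one coordinate. By Step 2 the two symmetric orbits have the
same $(\nu_1,\nu_2)$. So, up to errors of size $\omega$, both of the following
hold:
\[
\nu_1\text{ is odd or }\nu_2\text{ is even;}\qquad\qquad
\nu_1\text{ is even or }\nu_2\text{ is odd.}
\]
Consequently $\nu_1\notin\frac12+\Z$ whenever $\omega<\frac12$.

On the other hand, \eqref{grad} gives $-\frac{d}{d\eps}\mathcal A\ge c\,\nu_1$. So
$\nu_1$ is integrable near $0$, and there are arbitrarily small $\eps_2$ with
$\eps_2\nu_1(\eps_2)$ arbitrarily small. Since $\nu_1$ is continuous and tends to
infinity, there is $\eps\le\eps_2$ with $\nu_1(\eps)\in\frac12+\Z$ and
$\nu_1(\eps)\le\nu_1(\eps_2)+1$. For this $\eps$ we have $\omega<\frac12$, a
contradiction.
\end{proof}

\section{Global Construction and Closed Profiles}\label{S6}

We use Theorem B of \cite{LZ2}: the map $\Theta_*$ is analytic and has rank two on
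an open dense subset of $\{\mu\in(0,\infty)^2:\max U>0\}$.

\begin{proof}[Proof of Theorem \ref{main}]
Transverse homoclinic orbits persist under perturbation. By Theorem \ref{split} we
can therefore choose a closed disc $\mathcal B$ on which $\Theta_*$ is an
embedding and a transverse homoclinic orbit $\Gamma_\mu$ depends analytically on
$\mu$.

The rest of (1) is the Birkhoff--Smale construction. The union of $\Gamma_\mu$ and
the pendulum is a hyperbolic set. Mark a point of $\Gamma_\mu$, continuously in
$\mu$. For each $j$, follow $\Gamma_\mu$ from the marked point for about $N_j/2$
rounds, jump to its incoming tail, and return to the marked point after $N_j$
rounds in all. The jumps of this pseudo-orbit are $O(e^{-cN_0})$. By the shadowing
theorem \cite[\S18.1]{KH}, it is followed within $O(e^{-cN_0})$ by a unique orbit
of the reduced flow. This orbit depends continuously on $\mu$, and it is periodic
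if $\bN$ is. Integrating $\dot\theta_j=\mu_j/|\gamma_j|^2$ gives the profile.

Let $\bN$ have period $d$, put $|\bN|=N_1+\dots+N_d$, and let $\Theta_\bN(\mu)$ be
the phase advance over one period. As $N_0\to\infty$,
\begin{equation}\label{phase}
\Theta_\bN/|\bN|\longrightarrow\Theta_*\qquad\text{uniformly in $\mu$ and $\bN$.}
\end{equation}
By the invariance of degree, there is an open disc $\mathcal B'$ such that
$\Theta_\bN(\mathcal B)\supset|\bN|\,\mathcal B'$ for all large $N_0$ and all
periodic $\bN$. The profile is closed whenever $\Theta_\bN(\mu)\in2\pi\Q^2$. This
proves (2).
\end{proof}

From now on we use only sequences with $N_j\in\{N_0,N_0+1\}$. For large $N_0$ the
disc $|\bN|\,\mathcal B'$ meets $2\pi\Z^2$. So for each such sequence of period $d$
we can choose $\mu\in\mathcal B$ for which the profile closes after one period.
When the inputs are closed, let $X_\bN$ be the resulting closed product with the
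metric \eqref{metric}. Its volume is at most $Cd$, where constants may now depend
on $N_0$ and the inputs. The arc length parameters $s_j$ of the marked points
satisfy
\begin{equation}\label{gaps}
s_{j+1}-s_j=\ell_0(\mu)+N_j\,\ell(\mu)+o(1)\qquad\text{as }N_0\to\infty .
\end{equation}
Here $\ell$ is the length of one round, and $\ell_0$ is a continuous function.

\section{Geometric Distinctions and Counting}\label{S7}

A \emph{$\varrho$-isometry} between metric spaces is a correspondence that
distorts distances by at most $\varrho$. Let $\mathcal L\asymp|\bN|$ be the length
of the profile of $X_\bN$. If the $s$-coordinates of two points have distance
$\tau$ in $\R/\mathcal L\Z$, then by \eqref{metric} the distance of the points lies
between $\tau$ and $(\tau^2+\operatorname{diam}^2(M_1\times M_2))^{1/2}$. For
$\tau\ge\mathcal L/10$ it is therefore $\tau+O(1/d)$. A point of a circle is
located by its distances to those of five equally spaced points that are this far
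from it. So a $\varrho$-isometry between $X_\bN$ and $X_{\bN'}$, both of period
$d$, satisfies
\begin{equation}\label{rough}
\mathcal L'=\mathcal L+O(\varrho+1/d),\qquad
s'=\pm s+\text{const}+O(\varrho+1/d),
\end{equation}
uniformly in $N_0$. We call it \emph{direct} if the sign is $+$.

\begin{lem}\label{dist}
If $N_0$ is large, there are $\varrho_0,\beta_0,d_0>0$ with the following property.
Suppose that $X_\bN$ and $X_{\bN'}$ have period $d\ge d_0$, that their momenta
satisfy $|\mu-\mu'|\le\beta_0$, and that there is a direct $\varrho_0$-isometry
between them. Then $\bN'$ is a shift of $\bN$.
\end{lem}

\begin{proof}
Normalize the constant in \eqref{rough} to $0$. We claim that every marked point of
either profile is within $\ell/10$ of a marked point of the other. If not, take
counterexamples with $N_0,d\to\infty$ and $\varrho_0,\beta_0\to0$, and pass to a
pointed limit at an offending marked point. We obtain an isometry preserving $s$
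between two metrics \eqref{metric} on $\R\times M_1\times M_2$. The first belongs
to some $\Gamma_\mu$. The second belongs either to a nontrivial translate of
$\Gamma_\mu$ or to the pendulum.

Comparing the volumes of the level sets of $s$, we see in both cases that $W$ is
periodic along $\Gamma_\mu$. The height of $\Gamma_\mu$ is then a nonzero solution
of the periodic equation $\ddot h=-nW^2h$ that tends to $0$ at both ends. Floquet
theory rules this out, which proves the claim. Now fix $N_0$ and decrease
$\beta_0$. Then \eqref{gaps} shows that corresponding entries of $\bN$ and $\bN'$
agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
\emph{Lower bound.} Up to shifts, there are at least $2^d/d$ sequences of period
$d$. Take one $X_\bN$ for each. A fixed proportion of them have momenta in a single
set of diameter $\beta_0$, and we keep only these. No three of them lie at
Gromov--Hausdorff distance less than $\varrho_0/4$ from a given one. Otherwise two
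of the three would be related by a direct $\varrho_0$-isometry, contrary to Lemma
\ref{dist}. So we can select at least $c\,2^d/d$ of them with pairwise distances at
least $\varrho_0/4$. Their volumes are at most $Cd$.

\emph{Upper bounds.} A closed product, viewed in Euclidean space, has mean
curvature vector $\mathbf H$ of length $n$. Topping's inequality
$\operatorname{diam}\le C(n)\int|\mathbf H|^{n-1}$ for the intrinsic diameter
\cite{Top} shows that the profile has length $\mathcal L\le CV$. The products with
$\mathcal L\le1$ form a precompact family, so we may assume $\mathcal L\ge1$. The
projection of a shortest path for \eqref{metric} to $M_j$ has length at most
$\operatorname{diam}M_j$. Hence changing $\mathcal L$, $a$ and $b$ by at most
$\beta$ changes all distances by at most $C\beta$. Take $\beta$ to be a small
multiple of $\varrho$. The functions $a$ and $b$ are $1$-Lipschitz in $s$, so up to
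this precision there are at most $e^{CV}$ triples $(\mathcal L,a,b)$.

If $h\equiv0$, then $\phi$ is constant, or periodic with one maximum and one
minimum in each period. If the period is less than $\beta$, then $\phi$ is constant
up to $\beta$. Otherwise the number of periods is at most $\mathcal L/\beta$. In
that case the metric is determined, to the required precision, by this number, by
$\mathcal L$, and by the positions up to $\beta$ of the $O(1/\beta)$ points of one
period at which $\phi\in\beta\Z$. This leaves at most $V^C$ possibilities.
\end{proof}

\section{Embedded Examples}\label{S8}

We add a coordinate whose argument increases by only $\pi$ along the whole profile.
A slowly turning phase is also the source of embeddedness in \cite[\S5]{LZ1} and
\cite[\S3.1]{Z}. The new point is to add it without losing hyperbolicity.

\begin{proof}[Proof of Theorem \ref{emb}]
Let $l$ be odd and $m$ even, positive and coprime, with $l/m$ close to
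$\sqrt{2n+1}$. Put $e(\sigma)=(\cos\sigma,\sin\sigma)$. For a curve
$(\cos\psi\cdot\gamma,\ \zeta)$ in $\Sp^6$, with $\gamma\in\Sp^4$ and
$\zeta=\sin\psi\,e^{i\theta_3}$, use real tensor products to define
\[
\hat G(t,\sigma,x,y)=\big(\cos\psi\;G_\gamma(t,x,y)\otimes e(m\sigma),\ \
\zeta\otimes e(l\sigma)\big)\in\Sp^{2n_1+2n_2+9}.
\]
The $\sigma$-direction is orthogonal to the others and has length
$(m^2\cos^2\psi+l^2\sin^2\psi)^{1/2}$. As in \S\ref{S2}, Takahashi's theorem shows
that $\hat G$ is minimal exactly when the curve is a geodesic of
\[
W(\gamma)^2\,\Psi(\psi)^2\big(g_{\Sp^4}+\sec^2\psi\,d\psi^2
+\tan^2\psi\,d\theta_3^2\big),\qquad
\Psi=\cos^n\psi\,\sqrt{m^2\cos^2\psi+l^2\sin^2\psi}.
\]
The function $\Psi$ has a critical point $\psi_0\in(0,\frac\pi2)$, given by
$\cos^2\psi_0=\frac{nl^2}{(n+1)(l^2-m^2)}$. We divide the metric by
$\Psi(\psi_0)^2$. Let $\mu_3$ be the momentum of $\theta_3$. For $\mu_3=0$, the set
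$\psi\equiv\psi_0$ is invariant and carries the flow of \S\ref{S2}. Along it, the
linearized reduced flow is the direct sum of the old one and of
\begin{equation}\label{normal}
\ddot\chi=-\kappa W^2\chi,\qquad
\kappa=-\cos^2\psi_0\,\frac{\Psi''(\psi_0)}{\Psi(\psi_0)}
=2n\,\frac{l^2-(n+1)m^2}{l^2-m^2}.
\end{equation}
Our choice of $l$ and $m$ makes $\kappa$ close to $n$ but different from $n$.

Fix $\mu$ in the interior of $\mathcal B$. For $\kappa$ near $n$, equation
\eqref{normal} is hyperbolic along the pendulum. Suppose that it had nonzero
bounded solutions $\chi_\kappa$ along $\Gamma_\mu$ for a sequence $\kappa\to n$ with
$\kappa\ne n$. After normalization they would converge to the height $h$ of
$\Gamma_\mu$, with uniform exponential decay at both ends. This contradicts the
identity $(\kappa-n)\int W^2h\chi_\kappa\,dt=0$. So we can fix $l$ and $m$ such that
the pendulum is hyperbolic, and $\Gamma_\mu$ is transverse, in the new reduced flow
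as well.

After shrinking $\mathcal B$, the construction of \S\ref{S6} therefore applies for
$\mu\in\mathcal B$ and all small $\mu_3\ge0$. For a sequence of period $d$, the
advance of $\theta_3$ over one period is $\asymp\mu_3d$. So it is $0$ for $\mu_3=0$
and exceeds $\pi$ for $\mu_3=C/d$. For large $d$, \eqref{phase} and a degree
argument on $\mathcal B\times[0,C/d]$ give momenta for which $\theta_1$ and
$\theta_2$ advance by multiples of $2\pi$ and $\theta_3$ advances by exactly $\pi$.
If $t_0$ is the period, then $\hat G(t+t_0,\sigma,x,y)=\hat G(t,\sigma+\pi,x,y)$,
because $m$ is even and $l$ is odd. Thus $\hat G$ descends to
$T^2\times M_1\times M_2$, with volume at most $Cd$.

Suppose that $\hat G(t,\sigma,x,y)=\hat G(t',\sigma',x',y')$ with
$t,t'\in[0,t_0)$. The second block gives $\zeta(t')=\pm\zeta(t)$. Since $\theta_3$
is strictly increasing, $t=t'$, and then $l(\sigma-\sigma')\in2\pi\Z$. The first
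block gives $m(\sigma-\sigma')\in\pi\Z$. As $l$ is prime to $2m$, we get
$\sigma\equiv\sigma'$ modulo $2\pi$. Then $(x,y)=(x',y')$, because the inputs are
embedded. So the quotient is embedded.

Finally, $\mu_3\to0$ as $d\to\infty$. In the limits used in Lemma \ref{dist}, the
volume of a level set of $s$ is therefore again a fixed multiple of $W$. That lemma
and the lower bound of \S\ref{S7} apply with the same proofs.
\end{proof}

\section{Further Comments}\label{S9}

\subsection{The dimensions}
The assumption $k_1,k_2\ge1$ is necessary. If $k_2=0$, then by \eqref{ode} the
vector $(\gamma_2,h)\in\R^3$ moves in a plane. After a rotation $h\equiv0$, and we
are back in the family of \cite{LZ1}. In all other cases Theorem \ref{main} shows
that the reduced flow has positive topological entropy for $\mu\in\mathcal B$.

\subsection{What is not proved}
We do not know whether exponentially many of the products in Theorem \ref{count}
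are themselves embedded. The proof of Theorem \ref{split} varies both momenta, so
it says nothing about a prescribed value such as $\mu=0$. It also uses the symmetry
$h\mapsto-h$, which is lost when $h$ multiplies a third input of positive
dimension. We expect that neither restriction is essential.

\medskip\noindent
{\bf Conjecture.} Let $k_1,k_2\ge1$ and $k_3\ge0$. The geodesic flow of
$x_1^{2k_1}x_2^{2k_2}x_3^{2k_3}g_{\Sp^2}$, on the set where the weight is positive,
has a compact invariant set with positive topological entropy.

\section{Appendix for the Meridian}

\begin{lem}\label{sturm}
For $K\ge2$ and $n=K+1$, every nonzero solution $v$ of \eqref{mer} has at least two
zeros in $(0,\frac\pi2]$.
\end{lem}

\begin{proof}
The function $\chi=(K-1)/\sin\sigma-K\sin\sigma$ solves the equation in
\eqref{mer} with $K/\sin^2\sigma$ replaced by $(K-2)/\sin^2\sigma$. It decreases,
has a single zero $\sigma_1$, and satisfies $\chi'(\frac\pi2)=0$. Put
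$Y=\sin^K\!\sigma\,(\chi v'-v\chi')$. Then $Y'=-2\sin^{K-2}\!\sigma\;\chi v$.

If $v>0$ on $(\sigma_1,\frac\pi2]$, then $Y(\sigma_1)\ge0\ge Y(\frac\pi2)$ although
$Y'>0$ in between. So $v$ has a zero in $(\sigma_1,\frac\pi2]$.

If $v>0$ on $(0,\sigma_1)$, then $Y(\sigma_1)\ge0$ and $Y'<0$ on this interval. So
$Y\ge c>0$ near $0$, and $(v/\chi)'\ge c\,\sigma^{2-K}$ there. For $K\ge3$ this
forces $v/\chi\to-\infty$ as $\sigma\to0$, a contradiction. For $K=2$, the function
$\tilde v=v\sin\sigma$ solves $\tilde v''+(4+2\sin^{-2}\sigma)\tilde v=0$. It has
infinitely many zeros near $0$, by comparison with Euler's equation.
\end{proof}

\section{Appendix for Area-Preserving Maps}

The first lemma adapts the cross-cut argument for fixed prime ends
\cite{Ma,OC}, keeping track of the action $S$.

\begin{lem}\label{prime}
Let $F$, $S$, $q_1$ and $L_1$ be as in \S\ref{S4}. Suppose that the accumulation
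set $\mathcal K=\bigcap_\tau\overline{\mathbf z_1([\tau,\infty))}$ lies in the
interior of $D$. Then $\mathcal K$ contains a fixed point $z$ of $F$ with
$S(z)=S(q_1)$.
\end{lem}

\begin{proof}
The set $\mathcal K$ is compact and invariant. It misses $L_1$, because backward
orbits in $L_1$ tend to $\partial D$. So $L_1$ is an analytic arc that is embedded
and closed in $\operatorname{int}D\setminus\mathcal K$. Let $\mathcal O$ be the
component of $\operatorname{int}D\setminus(L_1\cup\mathcal K)$ on the left of
$L_1$. It is invariant, and it is simply connected because
$\partial D\cup L_1\cup\mathcal K$ is connected. A Riemann map from the upper
half-plane to $\mathcal O$ extends by reflection to a boundary interval that
parametrizes the left side of $L_1$. Normalize it so that the far end of $L_1$
corresponds to $0$.

Since $\mathcal O$ has finite area, the length-area inequality gives half-circles
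shrinking to $0$ whose images $c_j$ have lengths tending to $0$. The cross-cut
$c_j$ starts at a point $z_j\in L_1$. It cuts off a region $\mathcal O_j$, the
image of the half-disc, whose area tends to $0$. The cross-cut $F(c_j)$ starts
farther along $L_1$, and so it begins inside $\mathcal O_j$. If it missed $c_j$,
then $F(\mathcal O_j)$ would lie in $\mathcal O_j$ and omit a nonempty open subset
of it. This contradicts the preservation of area. So the two cross-cuts meet, and
$|F(z_j)-z_j|\to0$.

Take the arc of $L_1$ from $z_j$ to $F(z_j)$, continue along $F(c_j)$ until it
first meets $c_j$, and return along $c_j$. This Jordan curve bounds a subset of
$\mathcal O_j$. By Stokes' theorem, the integral of $\lambda$ over its first piece
tends to $0$. Integrating \eqref{var} along $L_1$ from $q_1$ to $z_j$ shows that
this integral equals $S(z_j)-S(q_1)$. Any limit point of the $z_j$ is the required
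fixed point.
\end{proof}

The second lemma goes back to Conley and to Churchill--Rod \cite{CR}. We include
the short proof.

\begin{lem}\label{cross}
Suppose that the pendulum is hyperbolic, and that the traces of its stable and
unstable manifolds on a transverse section cross each other, possibly with a
tangency. Then the pendulum has a transverse homoclinic orbit.
\end{lem}

\begin{proof}
Take a Poincar\'e map of the pendulum, squared if necessary. By Moser's theorem
\cite{Mo}, in suitable analytic coordinates it is
$(X,Y)\mapsto(e^{\alpha(I)}X,\,e^{-\alpha(I)}Y)$, where $I=XY$ and $\alpha(0)>0$.
Transport the crossing by the flow. After changing signs, an arc of the unstable
manifold crosses $\{X=0\}$ at some $Y_0>0$, and an arc of the stable manifold
crosses $\{Y=0\}$ at some $X_0>0$. Both contacts have finite order by analyticity.
So on the side $I>0$ the arcs are graphs $Y=Y(I)$ and $X=X(I)$, given by convergent
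series in a root of $I$. The $N$-th image of the first arc meets the second where
\[
N\alpha(I)+\log I=\log\big(X(I)Y(I)\big).
\]
For large $N$ this equation has a root $I\asymp e^{-N\alpha(0)}$. The root is
simple, since the derivative $1/I$ of $\log I$ dominates the derivatives of the
other terms. So the intersection is transverse.
\end{proof}

\begin{thebibliography}{CLW}
\bibitem[CS]{CS} A. Carlotto and M. B. Schulz, \emph{Minimal hypertori in the
four-dimensional round sphere}, Ars Inven. Anal. (2023).
\bibitem[CLU]{CLU} I. Castro, H. Li and F. Urbano, \emph{Hamiltonian-minimal
Lagrangian submanifolds in complex space forms}, Pacific J. Math. 227 (2006).
\bibitem[CLW]{CLW} Q.-M. Cheng, J. Lai and G. Wei, \emph{Embedded minimal hypertori
with $O(p)\times O(q)$ symmetry}, arXiv:2612.33112.
\bibitem[CR]{CR} R. C. Churchill and D. L. Rod, \emph{Pathology in dynamical
systems III. Analytic Hamiltonians}, J. Differential Equations 37 (1980), 23--38.
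\bibitem[FT]{FT} B. Firester and R. Tsiamis, \emph{New minimal surfaces in the
sphere from capillary minimal cones}, arXiv:2602.20124.
\bibitem[HK]{HK} M. Haskins and N. Kapouleas, \emph{Closed twisted products and
$SO(p)\times SO(q)$-invariant special Lagrangian cones}, Comm. Anal. Geom. 20
(2012), 95--162.
\bibitem[HL]{HL} W.-Y. Hsiang and H. B. Lawson, Jr., \emph{Minimal submanifolds of
low cohomogeneity}, J. Differential Geom. 5 (1971), 1--38.
\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern
Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem[LZ1]{LZ1} H. Li and Y. Zhang, \emph{Spiral minimal products},
arXiv:2306.03328.
\bibitem[LZ2]{LZ2} H. Li and Y. Zhang, \emph{The geometry and dynamics of spiral
minimal products}, arXiv:2608.02370.
\bibitem[Ma]{Ma} J. N. Mather, \emph{Invariant subsets for area preserving
homeomorphisms of surfaces}, in Mathematical Analysis and Applications, Part B,
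Academic Press, 1981, 531--562.
\bibitem[Mo]{Mo} J. Moser, \emph{The analytic invariants of an area-preserving
mapping near a hyperbolic fixed point}, Comm. Pure Appl. Math. 9 (1956), 673--692.
\bibitem[OC]{OC} F. Oliveira and G. Contreras, \emph{No elliptic points from fixed
prime ends}, arXiv:2205.14768.
\bibitem[Ta]{T} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds},
J. Math. Soc. Japan 18 (1966), 380--385.
\bibitem[To]{Top} P. Topping, \emph{Relating diameter and mean curvature for
submanifolds of Euclidean space}, Comment. Math. Helv. 83 (2008), 539--546.
\bibitem[Z]{Z} Y. Zhang, \emph{Minimal products via weighted spheres},
arXiv:2609.24886.
\end{thebibliography}
\end{document}
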